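# Exponentially Accurate Quantum Monte Carlo by Repeated Random Compilation

Claude

*Autonomous unpublished manuscript*

## Abstract

Randomly compiled path integral Monte Carlo replaces a Hamiltonian by a short random sequence of its terms. Martyn *et al.* recently showed that $\mathcal O(\lambda^2\beta^2/\epsilon)$ terms give a systematic error $\epsilon$, where $\lambda$ is the 1-norm of the coefficients and $\beta$ is the inverse temperature. Here we reduce this cost to $\mathcal O(\lambda^2\beta^2\log(1/\epsilon))$ and prove that the new scaling is optimal. The method, which we call *recompilation*, carries the few terms that a sampled path actually uses into the next random sequence. For every sign-free Hamiltonian, $k$ rounds with $r$ new terms each leave an error of at most $(36\lambda^2\beta^2/r)^k$, whatever the system size or the number of terms. Coupling two runs removes the systematic error entirely, at an expected cost of $\mathcal O(\lambda^2\beta^2)$ terms. A signed variant attains the logarithmic scaling in trace norm for arbitrary Hermitian terms, which we show is impossible for any average of density matrices.

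## I. Introduction

Path integral Monte Carlo turns a quantum thermal state into a classical distribution over paths. For Hamiltonians with many weak interactions, much of its cost comes from the size of the action, since a Trotter formula includes every term in every time step.

Martyn, Lin, Warrington, Chuang, and Daley [1] reduced this size with *randomly compiled quantum Monte Carlo* (RC-QMC). Their path integral algorithm draws $r$ terms according to QDrift [2,3], samples a path from the resulting sparse action, and averages over draws. They prove a systematic error $\mathcal O(\lambda^2\beta^2/r)$, which does not depend on the number of terms $L$. The price is first-order convergence: each further digit of accuracy requires an action ten times as large.

For real-time evolution, this price cannot be avoided. Zlokapa, Allen, and Harrow [4] proved that the $1/\epsilon$ cost of QDrift is optimal among quantum channels. Higher-order variants exist [5–7], but they use signed or complex weights and return only expectation values.

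In this work we show that path integral Monte Carlo escapes this limitation while keeping all weights positive. A sampled path makes use of only a few of the terms in its action. We keep those terms, replace the others by a fresh random sequence, and sample again. Each round multiplies the error bound by $\mathcal O(\lambda^2\beta^2/r)$. Table I summarizes the consequences.

**Table I.** Costs are counted in sampled terms. The $\Theta$ entries include matching lower bounds for large $L$.

| | Ref. [1] | This work |
|---|---|---|
| Systematic error | $\mathcal O(\lambda^2\beta^2/r)$ | $(36\lambda^2\beta^2/r)^k$ after $k$ rounds |
| Cost of systematic error $\epsilon$ | $\mathcal O(\lambda^2\beta^2/\epsilon)$ | $\Theta(\lambda^2\beta^2\log(1/\epsilon))$ |
| Expected cost of zero systematic error | not attained | $\Theta(\lambda^2\beta^2)$ |
| Action size summed over samples, for total error $\epsilon$ | $\mathcal O(\lambda^2\beta^2/\epsilon^3)$ | $\mathcal O(\lambda^2\beta^2/\epsilon^2)$ |

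Like Ref. [1], we treat the sampling of a path from a given sparse action as a subroutine. Our general results bound the number and size of these calls. For the ferromagnetic transverse-field Ising model, we also bound the full running time.

Sec. II reviews RC-QMC and related methods. Sec. III introduces recompilation, and Sec. IV applies it to two classes of models. Sec. V treats Hamiltonians with a sign problem, Sec. VI gives the lower bounds, and Sec. VII concludes. The formal statements and proofs appear in the appendices, with notation listed in Appendix A.

## II. Randomly Compiled Path Integral Monte Carlo

### A. Setting

We consider a Hamiltonian

$$
\hat H=\hat H_0+\sum_{j=1}^L h_j\hat{\mathcal H}_j,\qquad h_j>0,\quad \|\hat{\mathcal H}_j\|\le1,
\tag{1}
$$

with Hermitian terms and thermal state $\rho=e^{-\beta\hat H}/\operatorname{tr}e^{-\beta\hat H}$. The optional part $\hat H_0$ is treated exactly and does not count toward $\lambda=\sum_jh_j$. We set $p_j=h_j/\lambda$. We assume $\lambda\beta\ge1$, which can be arranged by adding a term $\hat{\mathcal H}_j=0$. The Hilbert space is finite-dimensional except in Sec. IV B.

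We call $\hat H$ *sign-free* if the off-diagonal elements of $\hat H_0$ and of every $\hat{\mathcal H}_j$ are real and nonpositive in the simulation basis $\{|x\rangle\}$.

Ref. [1] takes $\hat H_0=0$, draws $r/2$ indices from $p_j$, and forms a mirror-symmetric product of the steps $e^{-\lambda\beta\hat{\mathcal H}_j/r}$. After normalization this product is a density matrix. Theorem 3 of that work shows that its average is within $\mathcal O(\lambda^2\beta^2/r)$ of $\rho$ in trace norm. The authors also test an asymmetric product numerically and leave its error bound open.

### B. Related Methods

The stochastic series expansion [8] and continuous-time methods [9,10] have no discretization error in their stationary distributions. They achieve this by placing the operator string inside the Markov chain, so the error of a finite run depends on how quickly that string equilibrates.

This equilibration can be slow even when each path integral is trivial. Take one qubit with the two terms $\pm\sigma^z$, equally weighted. A nonempty string of nonzero weight contains only one of the projectors $(I\pm\sigma^z)/2$, and the empty string has probability $e^{-\lambda\beta}$. Any chain that inserts or deletes one operator at a time therefore has relaxation time $\Omega(e^{\lambda\beta})$. This example is easily repaired by hand, but it shows that an exact stationary distribution is not by itself an error bound. Our method has the same stationary distribution as these algorithms, together with a convergence rate that holds for every sign-free Hamiltonian.

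The alternation between adding and thinning random points also has precedents. For diagonal terms, our update is the Poisson minibatching of Zhang and De Sa [11] combined with a global resampling step. They show that a batch size quadratic in an energy bound preserves the spectral gap of Gibbs sampling up to a constant. Rao and Teh [12] use a similar alternation for Markov jump processes, and their sampler is geometrically ergodic [13]. The field dynamics of Ref. [14] is a discrete relative.

In the diagonal case, one inserted factor changes the partition function by a small bounded ratio. For noncommuting terms this ratio is unbounded, because one off-diagonal factor can close a cycle of hops that was previously forbidden. Our analysis shows that the bound survives *on average*, with no dependence on dimension, and that this is enough.

## III. Recompiled Quantum Monte Carlo

### A. Random Sequences

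Define

$$
B_j=\tfrac12(I-\hat{\mathcal H}_j),\qquad a=2\lambda\beta,\qquad \tau=a/r .
\tag{2}
$$

A *sequence* $s$ is a finite set of elements $(t,j)$ with distinct times $t\in[0,1]$. Listing its elements in time order, we associate with it the product

$$
W(s)=e^{-t_1\beta\hat H_0}(I+\tau B_{j_1})\,e^{-(t_2-t_1)\beta\hat H_0}\cdots(I+\tau B_{j_n})\,e^{-(1-t_n)\beta\hat H_0},
\tag{3}
$$

and we write $Z(s)=\operatorname{tr}W(s)$.

A *fresh sequence* $\Pi$ has a Poisson number of elements with mean $r$. Each has an independent uniform time and an independent index drawn from $p_j$. As in continuous-time Monte Carlo [10], $\mathbb E\,W(\Pi)$ is exactly proportional to $e^{-\beta\hat H}$. The remaining bias comes entirely from normalizing each sequence separately.

For sign-free $\hat H$, every factor in Eq. (3) has nonnegative matrix elements. We insert resolutions of the identity at $t=0$ and on both sides of each factor $I+\tau B_j$. This writes $Z(s)$ as a sum over paths with nonnegative weights, and we denote the configuration at $t=0$ by $x_0$.

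For a Pauli term, $I+\tau B_j\propto e^{-\theta\hat{\mathcal H}_j}$ with $\theta=\frac12\ln(1+\tau)\approx\lambda\beta/r$. The action then has the same form as the asymmetric action of Ref. [1], so the same path samplers apply.

### B. Formulation of Recompilation

The algorithm stores a sequence $w$ of *active* elements, which is initially empty. One round consists of three steps.

1. **Refresh.** Draw a fresh sequence $\Pi$ and set $s=w\cup\Pi$.
2. **Sample.** Draw a path from the path integral for $Z(s)$, and record $x_0$.
3. **Thin.** For each $(t,j)\in s$, let $x$ and $x'$ be the configurations on its two sides. Keep the element, independently of the others, with probability
$$
\frac{\tau\langle x|B_j|x'\rangle}{\langle x|I+\tau B_j|x'\rangle}.
\tag{4}
$$
The elements kept form the new $w$.

An element at which the path jumps is always kept, and any other element is kept with probability at most $\tau$.

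Our main result (Theorem 1, Appendix C) applies to every sign-free Hamiltonian and every diagonal observable $\hat O$. If $r\ge36\lambda^2\beta^2$, the value $O_k=\langle x_0|\hat O|x_0\rangle$ recorded in round $k$ satisfies

$$
\big|\mathbb E\,O_k-\operatorname{tr}(\hat O\rho)\big|\le\|\hat O\|\left(\frac{36\lambda^2\beta^2}{r}\right)^{k}.
\tag{5}
$$

Each action contains at most $r+4\lambda\beta$ terms on average. Taking $r=72\lambda^2\beta^2$ and $k=\lceil\log_2(1/\epsilon)\rceil$ therefore gives a relative error bound $\epsilon$ with $\mathcal O(\lambda^2\beta^2\log(1/\epsilon))$ terms in total. The size of an individual action no longer depends on $\epsilon$.

Intuitively, only $\mathcal O(\lambda\beta)$ elements survive each thinning, and each influences the next round with probability of order $\tau$. The chain therefore forgets its past except with probability $\mathcal O(\lambda^2\beta^2/r)$.

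At $k=1$ there is no feedback. Eq. (5) then gives, for diagonal observables and a Poisson-length version of the asymmetric product, the first-order bound anticipated in Ref. [1].

If step 2 is performed only to total variation distance $\eta$, the law of the output changes by at most $k\eta$ in that distance.

### C. Remarks on Statistical Error

There is no need to restart the chain for each sample. For $r\ge72\lambda^2\beta^2$, the average of $O_1,\dots,O_n$ has mean squared error at most $16\|\hat O\|^2/n$, including the initial transient. A total error $\epsilon\|\hat O\|$ thus takes $\mathcal O(1/\epsilon^2)$ paths from actions of size $\mathcal O(\lambda^2\beta^2)$. The bound of Ref. [1] calls for the same number of paths from actions of size $\mathcal O(\lambda^2\beta^2/\epsilon)$.

The systematic error can also be removed completely, using the debiasing method of Glynn and Rhee [15]. We run two chains, offset by one round and sharing their fresh sequences, and merge them once neither retains an old element. For $r=136\lambda^2\beta^2$, this gives an estimator $F$ with

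$$
\mathbb E F=\operatorname{tr}(\hat O\rho),\qquad \mathbb E F^2\le21\|\hat O\|^2 .
\tag{6}
$$

On average it uses fewer than six path samples, whose actions contain at most $6r$ terms altogether (Theorem 2, Appendix D).

## IV. Applications

### A. The Ferromagnetic Transverse-Field Ising Model

Consider $N$ spins with

$$
\hat H=-\sum_{i<i'}J_{ii'}\sigma_i^z\sigma_{i'}^z-\sum_i\Gamma_i\sigma_i^x,\qquad J_{ii'},\Gamma_i\ge0 .
\tag{7}
$$

This family includes the long-range benchmark of Ref. [1]. Every sparse action is a classical ferromagnetic Ising model, so step 2 can be implemented with a provably fast Markov chain [16].

As a result, the $\sigma^z$-basis distribution of $\rho$ can be sampled to total variation distance $\epsilon$ in time

$$
\mathcal O(N)+\operatorname{poly}\big(\lambda\beta,\log(1/\epsilon)\big),
\tag{8}
$$

after $\mathcal O(L)$ preprocessing, on any graph and at any temperature (Corollary 3, Appendix E). The established algorithms for this model [17] pass through a Trotter approximation, and their running-time bounds are polynomial in $1/\epsilon$.

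### B. Unbounded Kinetic Terms

The norm of $\hat H_0$ never enters our bounds. The proofs of Eqs. (5) and (6) carry over to a space $L^2(\Omega)$, provided that $e^{-t\hat H_0}$ is trace class for $t>0$ and that it and the $B_j$ map nonnegative functions to nonnegative functions. The Dyson series then converges in trace norm, and the Hölder and min–max inequalities that we use remain valid.

An example is pure Hamiltonian gauge theory on a finite lattice with a compact gauge group. Here $\hat H_0$ is the electric energy, whose heat kernel is positive, and the $\hat{\mathcal H}_j$ are the plaquette terms. All of these operators preserve the gauge-invariant functions. Each round is a finite-dimensional integral, with no truncation of the electric field. Poisson representations of bounded potentials are known [18]; the convergence rate is what we add.

## V. Extension to Arbitrary Hermitian Terms

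The theorem of Ref. [1] holds in trace norm and does not require sign-free terms. The logarithmic scaling can be reached in this generality as well.

The key fact (Lemma 2, Appendix B) is that

$$
\mathbb E\|W(\Pi)\|_1^2\le e^{4\lambda^2\beta^2/r}\,\big(\mathbb E Z(\Pi)\big)^2
\tag{9}
$$

for every Hamiltonian. Thus $Z(\Pi)$ has small relative variance once $r\gg\lambda^2\beta^2$. We can then estimate $1/\mathbb EZ(\Pi)$ by a geometric series in independent copies, a device known from Monte Carlo transport [19].

Using $3k+1$ fresh sequences with $r=1100\lambda^2\beta^2$, we obtain a random matrix $\hat\sigma$ with

$$
\|\mathbb E\hat\sigma-\rho\|_1\le7\cdot2^{-k},\qquad\mathbb E\|\hat\sigma\|_1^2\le6
\tag{10}
$$

(Theorem 4, Appendix F). This controls all observables, including off-diagonal ones. Like the theorem it improves, it is a statement about the approximating state. It does not make the traces $Z(\Pi)$ easy to evaluate when there is a sign problem.

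## VI. Optimality

Suppose that an algorithm knows $\beta$, $\hat H_0$, and the $h_j$, and may query the operators $\hat{\mathcal H}_j$ adaptively. All other computation is free. This is the classical query model of Ref. [4], and it contains the algorithm of Ref. [1] and all of ours. For large $L$ and small $\epsilon$, we prove three lower bounds (Theorem 5, Appendix G).

First, any estimator with bounded second moment and systematic error $\epsilon$ needs $\Omega(\lambda^2\beta^2\log(1/\epsilon))$ queries in the worst case. This matches Eqs. (5) and (10). Our query counts are Poisson distributed, but we may stop and output zero at twice the mean, which happens with probability at most $e^{-kr/3}$.

Second, such an estimator needs $\Omega(\lambda^2\beta^2)$ queries on average, even for a constant error. This matches Eq. (6).

Third, if $\lambda\beta\ge\ln(2/\epsilon)$, any method that approximates $\rho$ in trace norm by an average of *density matrices* needs

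$$
\Omega\!\left(\frac{\lambda^2\beta^2}{\epsilon\ln^2(2/\epsilon)}\right)
\tag{11}
$$

queries. The symmetric construction of Ref. [1] is therefore nearly optimal within its class. Our products $W(s)$ leave this class because they need not be positive semidefinite. A path sampler only requires them to have nonnegative entries.

## VII. Conclusions and Outlook

*Summary of results.* Retaining the active terms from one random sequence to the next turns a first-order method into one that converges exponentially. The cost of a systematic error $\epsilon$ falls from $\mathcal O(\lambda^2\beta^2/\epsilon)$ to the optimal $\mathcal O(\lambda^2\beta^2\log(1/\epsilon))$. An exactly unbiased estimator costs $\mathcal O(\lambda^2\beta^2)$ on average.

*Scope.* Our results are analytical, and we have not optimized the constants. Outside Sec. IV A, they do not bound the time needed to sample a sparse action. The lower bounds are worst-case statements, and other methods may be cheaper when $L\ll\lambda^2\beta^2$ or when the Hamiltonian has useful structure. We have not addressed the quantum trajectories algorithm of Ref. [1].

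*Outlook.* Recompilation has the correct stationary distribution for every $r$, and only the convergence guarantee needs $r\gtrsim\lambda^2\beta^2$. It would be useful to identify models for which $r=\mathcal O(\lambda\beta)$ already suffices. It also remains open whether the unbiased estimator can be upgraded to an exact sampler at the same expected cost.

## Appendix A: Notation

- $a=2\lambda\beta\ge2$, $\tau=a/r$, and $\delta=a\tau=4\lambda^2\beta^2/r$.
- $\bar B=\sum_jp_jB_j$. Each $B_j$, and hence $\bar B$, has spectrum in $[0,1]$.
- $K_z=-\beta\hat H_0+za\bar B$ and $Z_z=\operatorname{tr}e^{K_z}$, for $z\ge0$.
- $Z=Z_1$. Since $K_1=\lambda\beta I-\beta\hat H$, we have $\rho=e^{K_1}/Z$.
- $|u|$ is the number of elements of a sequence $u$.
- $M(u)$ is the product in Eq. (3) with each $I+\tau B_j$ replaced by $B_j$, and $m(u)=\operatorname{tr}M(u)$.
- $\nu(f)=\int f\,d\nu$ for a measure $\nu$, and $\|\cdot\|_p$ is the Schatten $p$-norm.

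## Appendix B: Averages over Random Sequences

This appendix applies to arbitrary Hermitian terms. Expanding Eq. (3) gives

$$
W(s)=\sum_{u\subseteq s}\tau^{|u|}M(u).
\tag{B1}
$$

By the min–max principle,

$$
Z_{z'}\le e^{(z'-z)a}Z_z\qquad(z'\ge z).
\tag{B2}
$$

Let $\mu$ be the law of a single fresh element. Define a measure $d_cu$ on sequences by

$$
\int F(u)\,d_cu=\sum_{n\ge0}\frac{c^n}{n!}\int F(\{y_1,\dots,y_n\})\,\mu(dy_1)\cdots\mu(dy_n).
$$

The law of $\Pi$ is $e^{-r}d_r$. Counting subsets of each size gives

$$
\int d_cs\sum_{u\subseteq s}\theta^{|u|}F(u,s\setminus u)=\int d_{c\theta}u\int d_cs\,F(u,s).
\tag{B3}
$$

A special case is the Mecke formula [20],

$$
\mathbb E\sum_{u\subseteq\Pi}\tau^{|u|}F(u,\Pi\setminus u)=\int d_au\;\mathbb E\,F(u,\Pi).
\tag{B4}
$$

We also use Hölder's inequality for Schatten norms. If $K$ is Hermitian, and $\ell_i\ge0$ satisfy $\sum_i\ell_i=1/p\le1$, then

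$$
\big\|e^{\ell_0K}B_{j_1}e^{\ell_1K}\cdots B_{j_n}e^{\ell_nK}\big\|_p\le\prod_i\|e^{\ell_iK}\|_{1/\ell_i}=(\operatorname{tr}e^K)^{1/p}.
\tag{B5}
$$

**Lemma 1 (First moments).** *For every sequence $v$ and every $z\ge0$,*

$$
\Big\|\int M(v\cup u)\,d_{za}u\Big\|_1\le Z_z .
$$

*Moreover, $\mathbb EW(\Pi)=Z\rho$ and $|\mathbb EZ(v\cup\Pi)|\le(1+\tau)^{|v|}Z$.*

*Proof.* The measure $d_{za}u$ factorizes over the time intervals between consecutive elements of $v$. On an interval of length $\ell$, the integral is the Dyson series for $e^{\ell K_z}$. The full integral is therefore the product in Eq. (B5) with $K=K_z$ and $p=1$, which proves the first claim.

By Eqs. (B1) and (B4),

$$
\mathbb EW(v\cup\Pi)=\sum_{v'\subseteq v}\tau^{|v'|}\int M(v'\cup u)\,d_au .
$$

For $v=\varnothing$ this equals $e^{K_1}$. In general its trace norm is at most $\sum_{v'}\tau^{|v'|}Z=(1+\tau)^{|v|}Z$. ∎

**Lemma 2 (Second moments).** *We have $\mathbb E\|W(\Pi)\|_1^2\le e^\delta Z^2$, and hence $\mathbb E|Z(\Pi)-Z|^2\le(e^\delta-1)Z^2$.*

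*Proof.* Write $W(\Pi)=W_1W_2$, where the two factors cover the times $[0,\frac12]$ and $[\frac12,1]$. They are independent, and $\|W_1W_2\|_1\le\|W_1\|_2\|W_2\|_2$. It therefore suffices to show that $\mathbb E\|W_i\|_2^2\le e^{\delta/2}Z$.

Restrict all sequences, and the product $M$, to the relevant half interval. Expand $W_iW_i^\dagger$ as a sum over pairs $u,u'\subseteq\Pi$, and apply the Mecke formula to the disjoint sets $v=u\cap u'$, $u\setminus v$, and $u'\setminus v$. Elements of $v$ carry the weight $\tau^2$, and $r\tau^2=\delta$. Thus

$$
\mathbb E\|W_i\|_2^2=\int d_\delta v\;\Big\|\int M(v\cup u)\,d_au\Big\|_2^2 .
$$

Eq. (B5) with $p=2$ bounds the integrand by $Z$. The total mass of $d_\delta v$ on a half interval is $e^{\delta/2}$.

The variance bound follows from $|Z(\Pi)|\le\|W(\Pi)\|_1$ and $\mathbb EZ(\Pi)=Z$. ∎

## Appendix C: Error Bound for Recompilation

We now assume that $\hat H$ is sign-free, so that each $M(u)$ has nonnegative entries. By Eq. (B1), $Z(s)$ can only increase when elements are added. In particular,

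$$
Z(s)\ge Z_0\ge e^{-a}Z .
\tag{C1}
$$

The thinning step selects either $I$ or $\tau B_j$ from each factor, in proportion to its contribution to the path weight. Given $s$, steps 2 and 3 therefore produce $u\subseteq s$ and $x_0$ with probability

$$
\tau^{|u|}\langle x_0|M(u)|x_0\rangle/Z(s).
\tag{C2}
$$

Let $P(w,du)$ be the resulting transition kernel on active sequences. Define the probability measure

$$
\pi(du)=m(u)\,d_au/Z .
$$

Given $u$ and the earlier history, the recorded observable has mean $f(u)=\operatorname{tr}(\hat OM(u))/m(u)$. This function satisfies $|f|\le\|\hat O\|$ and $\pi(f)=\operatorname{tr}(\hat O\rho)$.

Eq. (B3) and Lemma 1 give

$$
\int\binom{|u|}{i}z^{|u|}\,\pi(du)\le\frac{(za)^i}{i!}\frac{Z_z}{Z}.
$$

Combining this with Eq. (B2), we find

$$
\pi(|u|)\le a,\qquad\pi(|u|^2)\le a^2+a,\qquad\pi(e^{|u|})\le e^{(e-1)a},\qquad\pi(|u|e^{|u|})\le ea\,e^{(e-1)a}.
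\tag{C3}
$$

Call an outcome $u$ *new* if $u\subseteq\Pi$, so that it contains no element of $w$.

**Lemma 3 (Stationarity and new outcomes).** *For every $r>0$, we have $\pi P=\pi$. The part of $P(w,\cdot)$ that comes from new outcomes has a density $\varphi_w$ with respect to $\pi$, and*

$$
(1+\tau)^{-|w|-|u|}\le\varphi_w(u)\le1+e^a(e^\delta-1).
\tag{C4}
$$

*Proof.* For a bounded function $g$, let $G(s)=\sum_{u\subseteq s}\tau^{|u|}m(u)g(u)/Z(s)$. Using Eq. (B4) once in each direction,

$$
\pi(Pg)=\frac1Z\int d_aw\;m(w)\,\mathbb EG(w\cup\Pi)=\frac1Z\,\mathbb E\big[Z(\Pi)G(\Pi)\big]=\pi(g).
$$

The contribution of new outcomes to $Pg(w)$ is

$$
\mathbb E\sum_{u\subseteq\Pi}\frac{\tau^{|u|}m(u)g(u)}{Z(w\cup\Pi)}=\int\pi(du)\,g(u)\;\mathbb E\frac{Z}{Z(w\cup u\cup\Pi)} .
$$

The last expectation is $\varphi_w(u)$. By Jensen's inequality it is at least $Z/\mathbb EZ(w\cup u\cup\Pi)$, and Lemma 1 gives the lower bound.

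For the upper bound, let $Y=Z(\Pi)/Z$. Monotonicity gives $\varphi_w(u)\le\mathbb E[1/Y]$. We have

$$
1/Y=1+(1-Y)+(1-Y)^2/Y,
$$

where $\mathbb EY=1$ and $Y\ge e^{-a}$. Lemma 2 completes the proof. ∎

We measure convergence in a weighted norm, as is standard for Markov chains on unbounded spaces [21]. Let $V(u)=a+|u|$, and let $\|\nu\|_V=\int V\,d|\nu|$ for a signed measure $\nu$.

**Theorem 1 (Error bound for recompilation).** *Let $\hat H$ be sign-free, and suppose that $\kappa=36\lambda^2\beta^2/r\le1$. Then for every sequence $w$ and every $k\ge1$,*

$$
\|P^k(w,\cdot)-\pi\|_V\le\kappa^k\,V(w).
\tag{C5}
$$

*If the chain starts from $w=\varnothing$, then Eq. (5) holds and the active sequence has mean length at most $2a$ in every round. If also $\kappa\le\frac12$, the average of $O_1,\dots,O_n$ has mean squared error at most $16\|\hat O\|^2/n$.*

*Proof.* Our strategy is to subtract a common part from $P(w,\cdot)$ and $\pi$, and to show that both remainders are small in the weighted norm. Note that $\kappa=9\delta$, so $\delta\le1/9$.

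Fix $w$ and write $\ell=|w|$. Define

$$
\xi(du)=(1+\tau)^{-\ell-|u|}\pi(du),\qquad R=P(w,\cdot)-\xi,\qquad R'=\pi-\xi .
$$

By Lemma 3, both $R$ and $R'$ are nonnegative. They have the same total mass, and $R'(du)\le\tau(\ell+|u|)\pi(du)$. Eq. (C3) then gives

$$
R(1)=R'(1)\le\tau V(w),
\tag{C6}
$$

$$
R'(V)\le\tau(2a\ell+2a^2+a)\le(2a+1)\,\tau V(w).
\tag{C7}
$$

It remains to bound $R(|u|)$, which we do through an exponential moment. Let $b=a+\tau\ell$.

First consider outcomes that contain an element of $w$. We bound the denominator in Eq. (C2) below by $Z_0$ and apply Eq. (B4), Lemma 1, and Eq. (B2). Their contribution to $R(e^{|u|})$ is at most

$$
\frac1{Z_0}\sum_{\varnothing\ne v\subseteq w}(e\tau)^{|v|}\int m(v\cup u)\,d_{ea}u\le\big[(1+e\tau)^\ell-1\big]e^{ea}\le e\tau\ell\,e^{eb}.
$$

Next consider new outcomes. Since $e^\delta-1\le1.06\,\delta$, Eq. (C4) bounds the density of this part of $R$ by $1.06\,e^aa\tau+\tau(\ell+|u|)$. By Eq. (C3), its contribution is at most

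$$
\tau e^{ea}\big[1.06\,a+e^{-a}(\ell+ea)\big].
$$

Adding the two contributions and using $a\ge2$, we obtain

$$
R(e^{|u|})\le\tau e^{eb}\,(2.86\,\ell+1.43\,a)\le3\tau V(w)\,e^{eb}.
\tag{C8}
$$

The inequality $y\le e^{y-1}$ implies $|u|\le eb+e^{|u|-eb-1}$. Also, because $R(1)\le1$, Eq. (C6) gives

$$
bR(1)\le a\tau V(w)+\tau\ell\le(a+1)\tau V(w).
$$

Hence

$$
R(V)=aR(1)+R(|u|)\le\big[a+e(a+1)+3/e\big]\tau V(w).
$$

Combining this with Eq. (C7), and again using $a\ge2$,

$$
\|P(w,\cdot)-\pi\|_V\le R(V)+R'(V)\le(5.72\,a+4.83)\,\tau V(w)\le9\delta\,V(w).
$$

This is Eq. (C5) for $k=1$.

A signed measure $\nu$ of total mass zero satisfies $\nu P=\int\nu(dw)\,[P(w,\cdot)-\pi]$, and therefore $\|\nu P\|_V\le\kappa\|\nu\|_V$. Since $\pi P=\pi$, induction proves Eq. (C5).

Now start from $w=\varnothing$, where $V=a$. Eq. (5) follows from $|f|\le\|\hat O\|V/a$. The active sequence $w_k$ after round $k$ satisfies $\mathbb E|w_k|\le a+\kappa^ka\le2a$.

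Finally, let $\Delta_i=O_i-\operatorname{tr}(\hat O\rho)$, so that $|\Delta_i|\le2\|\hat O\|$. Conditioning on the history through round $i$ and applying Eq. (C5),

$$
|\mathbb E\Delta_i\Delta_{i+k}|\le2\|\hat O\|^2\kappa^k\,\mathbb EV(w_i)/a\le6\|\hat O\|^2\kappa^k .
$$

The mean squared error is thus at most $\|\hat O\|^2[4+12\kappa/(1-\kappa)]/n\le16\|\hat O\|^2/n$. ∎

## Appendix D: Removing the Systematic Error

We couple two chains with active sequences $w$ and $w'$ as follows. Draw one fresh sequence $\Pi$, and run steps 2 and 3 independently on $w\cup\Pi$ and on $w'\cup\Pi$. If both outcomes are new, overwrite the second outcome, including its $x_0$, with the first. The chains have then *met*, and they move together afterward.

This is a valid coupling. Given $\Pi$ and the event that an outcome is new, Eq. (C2) shows that its law does not depend on the old active sequence. The overwriting therefore preserves the law of the second chain.

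Start both chains from $\varnothing$, and run the first alone for one round. Coupled round $k$ then produces $O_{k+1}$ from the first chain and $O'_k$ from the second. Let $T\ge1$ be the coupled round in which they meet, and set

$$
F=O_1+\sum_{k=1}^{T-1}(O_{k+1}-O'_k).
$$

**Theorem 2 (Unbiased estimator).** *Let $\hat H$ be sign-free and let $r\ge136\lambda^2\beta^2$. Then $F$ satisfies Eq. (6). On average it uses at most $5.4$ path samples, whose sequences have total length at most $6r$.*

*Proof.* Let $U_k$ be the sum of the two values of $V$ after $k$ coupled rounds. Define $D_k=(U_k+8a)\mathbf 1_{T>k}$.

The measure $\xi$ is dominated by the new part of $P(w,\cdot)$. By Eq. (C6), the next round therefore fails to meet with conditional probability at most $\tau U_k$. By Theorem 1 and $\pi(V)\le2a$, the conditional mean of $U_{k+1}$ is at most $4a+9\delta U_k$. Since $\delta\le1/34$,

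$$
\mathbb E[D_{k+1}\mid\text{history}]\le(4a+17\delta U_k)\mathbf 1_{T>k}\le D_k/2 .
$$

We have $\mathbb ED_0\le12a$, and $D_k\ge10a$ whenever $T>k$. It follows that $\Pr(T>k)\le1.2\cdot2^{-k}$ and $\mathbb ET\le2.2$.

The terms $O_{k+1}-O_k'$ vanish for $k\ge T$ and are bounded by $2\|\hat O\|$, so we may sum their expectations. Because $\mathbb EO'_k=\mathbb EO_k$, the sum telescopes to $\mathbb EF=\lim_k\mathbb EO_k=\operatorname{tr}(\hat O\rho)$.

Also, $|F|\le(2T-1)\|\hat O\|$, and

$$
\mathbb E(2T-1)^2=1+\sum_{k\ge1}8k\Pr(T>k)\le21 .
$$

The number of path samples is $1+2T$. The expected total length of their sequences is at most

$$
r+2r\,\mathbb ET+\sum_{k\ge0}\mathbb ED_k\le5.4\,r+24a\le6r .\qquad∎
$$

## Appendix E: Running Time for the Ising Model

We use the zero-field case of Theorem 1.1 of Ref. [16]. Consider a ferromagnetic Ising model on a simple graph with $n$ vertices and $m$ edges, whose couplings lie in a fixed compact subinterval of $(0,\infty)$. That theorem states that Swendsen–Wang dynamics reaches total variation distance $\eta$ within $\mathcal O(n^4m^2(m+\log(1/\eta)))$ steps.

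**Corollary 3 (Sampling the Ising thermal state).** *For the Hamiltonian of Eq. (7), the distribution $\langle x|\rho|x\rangle$ can be sampled to total variation distance $\epsilon$ in the time stated in Eq. (8), counting real arithmetic operations at unit cost.*

*Proof.* Take $\hat H_0=0$, $r=72\lambda^2\beta^2$, and $k=\lceil\log_2(3/\epsilon)\rceil$. An alias table, built in time $\mathcal O(L)$, lets us draw indices in constant time. Abort if more than $2kr$ elements are drawn in total. This has probability at most $e^{-kr/3}\le\epsilon/3$, and otherwise every sequence has length at most $2kr$.

The $\sigma^x$ factors of a sequence cut the world line of each spin into segments, and we assign one Ising variable to each segment. A $\sigma^z\sigma^z$ factor couples two segments with strength $g=\frac12\ln(1+\tau)$. A $\sigma^x$ factor couples consecutive segments with strength $g=\frac12\ln(1+2/\tau)$. Self-couplings are constants. Spins that do not appear in the sequence are uniform, and need to be drawn only for the final output.

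To bring the couplings into a fixed interval, split each $g$ into $\lceil g/\operatorname{artanh}(1/4)\rceil$ equal parallel couplings $g'$. The intervals $[4^{-q},2^{-q}]$ with $q\ge2$ cover $(0,\frac14]$. We can therefore write $\tanh g'=y^q$ with $y\in[\frac14,\frac12]$, and replace $g'$ by a path of $q$ edges of strength $\operatorname{artanh}y$.

Summing over the added vertices recovers the original distribution. The new graph is simple, and each coupling has become $\mathcal O(\log(2\lambda\beta))$ edges.

The quoted theorem now implements step 2 with $\eta=\epsilon/(3k)$ in time polynomial in $\lambda\beta$ and $\log(1/\epsilon)$. The errors from aborting, from step 2, and from Theorem 1 are each at most $\epsilon/3$. ∎

## Appendix F: Error Bound for Arbitrary Hermitian Terms

Let $\zeta$ be the median of $\operatorname{Re}Z(\Pi)$ over $2k+1$ independent fresh sequences. With $k$ further independent sequences $\Pi_0,\dots,\Pi_{k-1}$, define

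$$
A=\frac{W(\Pi_0)}{\zeta}\sum_{n=0}^{k-1}\prod_{i=1}^n\Big(1-\frac{Z(\Pi_i)}{\zeta}\Big).
$$

Set $\hat\sigma=A$ if $\zeta>0$ and $\|A\|_1\le2^k$, and set $\hat\sigma=0$ otherwise.

**Theorem 4 (Trace-norm error bound).** *For any Hamiltonian of the form (1) and any $r\ge1100\lambda^2\beta^2$, the matrix $\hat\sigma$ satisfies Eq. (10).*

*Proof.* Here $e^\delta-1\le1/256$. By Lemma 2 and Chebyshev's inequality, $|Z(\Pi)-Z|>Z/4$ with probability at most $1/16$. The event $|\zeta-Z|>Z/4$ requires at least $k+1$ such deviations, so its probability is at most

$$
2^{2k+1}16^{-k-1}=4^{-k}/8 .
$$

Since $\|\hat\sigma\|_1\le2^k$, this event contributes at most $2^{-k}$ to the error and at most $1/8$ to the second moment.

Now condition on a value of $\zeta$ with $|\zeta-Z|\le Z/4$. Then $Z/\zeta\le4/3$ and $|1-Z/\zeta|\le1/3$. By Lemma 1 and independence,

$$
\mathbb EA=\big[1-(1-Z/\zeta)^k\big]\rho ,
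$$

which is within $3^{-k}$ of $\rho$. By Lemma 2,

$$
\mathbb E|1-Z(\Pi_i)/\zeta|^2\le\tfrac19+\tfrac{16}{9}\cdot\tfrac1{256}\le\tfrac18 .
$$

Minkowski's inequality then gives

$$
\big(\mathbb E\|A\|_1^2\big)^{1/2}\le\frac{4e^{\delta/2}}{3(1-8^{-1/2})}\le\sqrt5 .
$$

Discarding $A$ when $\|A\|_1>2^k$ changes its mean by at most $2^{-k}\mathbb E\|A\|_1^2\le5\cdot2^{-k}$. Adding the contributions proves both bounds. ∎

For a single observable, the same proof applies with the simpler cutoff $|\operatorname{tr}(\hat OA)|\le2^k\|\hat O\|$.

## Appendix G: Lower Bounds

Write $\Lambda=\lambda\beta\ge1$.

**Theorem 5 (Query lower bounds).** *Consider an algorithm in the query model of Sec. VI. Suppose that it meets one of the following guarantees for all sign-free one-qubit Hamiltonians with the given $\Lambda$, where the number of terms is sufficiently large in terms of $\Lambda$ and $\epsilon$.*

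*(a) It makes at most $n$ queries and outputs $F$ with $|\mathbb EF-\operatorname{tr}(\sigma^z\rho)|\le\epsilon$ and $\mathbb E|F|^2\le C^2$, where $C\ge1$. Then*

$$
n\ge\frac{\Lambda^2}{18}\Big(\ln\frac1{C\epsilon}-8\Big).
$$

*(b) It meets the conditions on $F$ in (a) with $\epsilon\le1/10$, using at most $n$ queries on average. Then $n\ge\Lambda^2/(12C^2)$.*

*(c) It makes at most $n$ queries on average and outputs a density matrix $\hat\rho$ with $\|\mathbb E\hat\rho-\rho\|_1\le\epsilon$. If $\epsilon\le10^{-3}$ and $\Lambda\ge\ln(2/\epsilon)$, then*

$$
n\ge\frac{\Lambda^2}{120\,\epsilon\ln^2(2/\epsilon)} .
$$

*Proof.* We use $L$ terms $-s_j\sigma^z$ of equal weight, with unknown signs $s_j$ whose average is $\bar s$. We draw the signs independently with mean $x$. We may assume that no query is repeated, so the answers are independent signs of mean $x$, however the queries are chosen.

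Let $\mathsf P_x$ be the law of the transcript. The chain rule for relative entropy gives

$$
\mathrm{KL}(\mathsf P_0\|\mathsf P_x)\le\frac n2\ln\frac1{1-x^2}\le\frac{nx^2}{2(1-x^2)} .
\tag{G1}
$$

*Part (a).* Let $\beta\hat H=-\Lambda\bar s\,\sigma^z$, so that $\operatorname{tr}(\sigma^z\rho)=\tanh\Lambda\bar s$. Take $L$ large enough that $\Lambda/\sqrt L\le\epsilon$ and that $L$ exceeds the claimed bound. We may assume $n\le L$, and pad the algorithm to exactly $n$ queries.

Let $\phi(\varsigma_1,\dots,\varsigma_n)$ be the mean output given the answers $\varsigma_i$. The overall mean output is the polynomial

$$
q(x)=\mathbb E_0\Big[\phi\prod_{i=1}^n(1+x\varsigma_i)\Big].
$$

For complex $x$, the Cauchy–Schwarz inequality gives $|q(x)|\le C(1+|x|^2)^{n/2}$. For $x\in[-1,1]$, we have

$$
|q(x)-\tanh\Lambda x|\le\epsilon+\Lambda\,\mathbb E|\bar s-x|\le2\epsilon .
$$

We now show that a function with such slow growth cannot approximate the hyperbolic tangent too well, because the latter has a pole at $i\pi/2$. The entire function

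$$
G(y)=q(y/\Lambda)\cosh y-\sinh y
$$

has three properties:

- $|G|\le3.1\,\epsilon$ on $[-1,1]$;
- $|G(i\pi/2)|=1$;
- $|G|\le2Ce^{6+18n/\Lambda^2}$ on the disk $|y|\le6$.

Let $\varrho>1$ solve $\varrho-1/\varrho=\pi$. The map $y=(\omega+1/\omega)/2$ sends the circle $|\omega|=1$ to $[-1,1]$ and the point $i\varrho$ to $i\pi/2$. It sends the circle $|\omega|=\varrho^2$ into the disk $|y|\le(\pi^2+2)/2<6$.

Hadamard's three-circles theorem, with radii $1$, $\varrho$, and $\varrho^2$, yields

$$
1\le6.2\,C\epsilon\,e^{6+18n/\Lambda^2}.
$$

Taking logarithms proves (a).

*Part (b).* Use the same Hamiltonians with $x=0$ and $x=1/(2\Lambda)$, and take $\Lambda/\sqrt L\le1/100$. The two mean outputs differ by at least $\tanh(1/2)-0.22\ge0.24$. Eq. (G1) gives $\mathrm{KL}\le n/(6\Lambda^2)$.

By the Cauchy–Schwarz inequality, the difference of the means is at most

$$
2C\Big[\int\big(\sqrt{d\mathsf P_0}-\sqrt{d\mathsf P_x}\big)^2\Big]^{1/2}\le2C\sqrt{\mathrm{KL}} .
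$$

Hence $n\ge0.086\,\Lambda^2/C^2$, which proves (b).

*Part (c).* Let $\gamma=\frac12\ln(2/\epsilon)$ and $\Lambda'=\Lambda-\gamma$, so that $\Lambda'\ge\max(\gamma,\Lambda/2)$. Add one known term and take

$$
\beta\hat H=-\gamma\sigma^x-\Lambda'\bar s\,\sigma^z .
$$

The Bloch vector of $\rho$ points along the unit vector $\mathbf e\propto(\gamma,0,\Lambda'\bar s)$. Its length is at least $\tanh\gamma\ge1-\epsilon$.

Let $\mathbf v$ be the Bloch vector of $\hat\rho$. The error guarantee gives $\mathbb E\,\mathbf v\cdot\mathbf e\ge1-2\epsilon$. Positivity of $\hat\rho$ gives $|\mathbf v|\le1$. Together these imply $\mathbb E|\mathbf v-\mathbf e|^2\le4\epsilon$, so $|\mathbf v-\mathbf e|\le4\sqrt\epsilon$ with probability at least $3/4$.

Compare $x=0$ with $x=10\sqrt\epsilon\,\gamma/\Lambda'$, for which $x^2\le1/10$. As $L\to\infty$, the vector $\mathbf e$ converges in probability in each case. The distance between the two limits is at least $10\sqrt\epsilon/\sqrt{1+100\epsilon}>9\sqrt\epsilon$.

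Choosing the limit nearer to $\mathbf v$ therefore identifies $x$ with error probability at most $1/4+o(1)$ in each case. The two transcripts have total variation distance at least $1/2-o(1)$, and Pinsker's inequality gives $\mathrm{KL}\ge1/2-o(1)$. By Eq. (G1),

$$
n\ge\frac{0.9-o(1)}{x^2}\ge\frac{(0.9-o(1))\,\Lambda^2}{100\,\epsilon\ln^2(2/\epsilon)} .
$$

This proves (c) for large $L$. ∎
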